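\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kernelestimate}[theorem]{Kernel estimate}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}

\title[Polynomial corners through sums on curves]{Polynomial corners in finite fields through exponential sums on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_1,\phi_2\in\Fp[y]$ be linearly independent, of degree at most $d$, and without constant term. Li, Shen, Truong and Wu showed that every subset of $\Fp^2$ of size at least $C(d)p^{2-1/14}$ contains a corner
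$$
(x_1,x_2),\qquad (x_1+\phi_1(y),x_2),\qquad (x_1,x_2+\phi_2(y))
$$
with $y\neq0$. Their proof rests on Katz--Laumon theory for exponential sums on a threefold. We give a short proof, which also improves $1/14$ to $1/12$. Its geometric inputs are B\'ezout's inequality and the Bombieri--Weil bound for curves, and it makes no distinction between equal and distinct degrees.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and two linearly independent polynomials $\phi_1,\phi_2\in\Fp[y]$ that vanish at $0$. The \emph{polynomial corner} with base point $x=(x_1,x_2)\in\Fp^2$ and parameter $y\in\Fp^\times$ is the triple
\begin{equation}\label{eq:corner}
  (x_1,x_2),\qquad (x_1+\phi_1(y),x_2),\qquad (x_1,x_2+\phi_2(y)).
\end{equation}
We ask how dense a subset of $\Fp^2$ must be in order to contain one.

For fixed integer polynomials, positive density suffices by the theorem of Bergelson--Leibman \cite{BL}. Power savings for the one-dimensional pattern $x,\,x+\phi_1(y),\,x+\phi_2(y)$ are due to Bourgain--Chang \cite{BC}, Peluse \cite{Peluse} and Dong--Li--Sawin \cite{DLS}. For corners, Han--Lacey--Yang \cite{HLY} reached density $p^{-1/16}$ when the degrees are distinct or both equal to two. Kuca \cite{Kuca} and He--Shao \cite{HS} treat much more general independent patterns, with exponents that depend on the degrees, and Lim \cite{Lim} treats corners generated by rational functions, with exponent $1/122880$.

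The closest earlier result is that of Li--Shen--Truong--Wu \cite[Theorem~1.1]{LSTW}, who reached density $C(d)p^{-1/14}$ for all independent pairs of degree at most $d$. Their argument separates several cases. Some go back, through \cite{HLY}, to Katz's estimates for singular exponential sums. The remaining ``resonant'' case requires the Katz--Laumon theory of Fourier transforms of perverse sheaves, a uniformity argument in families, and Stein's irreducibility theorem. We use none of these tools, and prove the following stronger statement.

\begin{theorem}\label{thm:main}
To each $d\geq1$ there corresponds a constant $C=C(d)$ for which the following holds. Let $p$ be prime, and let $\phi_1,\phi_2\in\Fp[y]$ be linearly independent polynomials of degree at most $d$ with $\phi_1(0)=\phi_2(0)=0$. If $A\subset\Fp^2$ and
$$
  \delta:=|A|/p^2\geq Cp^{-1/12},
$$
then $A$ contains a polynomial corner with $y\neq0$. In fact, \eqref{eq:corner} lies in $A$ for at least $\delta^3p^3/216$ pairs $(x,y)$ with $\phi_1(y)\phi_2(y)\neq0$.
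\end{theorem}

Two changes to the approach of \cite{HLY,LSTW} account for the result. One shortens the geometry, and the other improves the exponent.

\smallskip
{\bf Curves in place of a threefold.}\ \
As in those papers, we expand a second moment and are led to bound the norm of a $p\times p$ matrix for each nonzero frequency. There the matrix is indexed by frequencies, and its row correlations are exponential sums over a threefold. We index it by the differences
$$
  u=\phi_1(y_2)-\phi_1(y_1),\qquad v=\phi_2(y_2)-\phi_2(y_1).
$$
The row correlations are then sums over curves. Bombieri's bound gives square-root cancellation wherever one explicit Jacobian is nonzero. The zeros of that Jacobian need only be counted, which B\'ezout's inequality does for all degrees at once.

Applying Cauchy--Schwarz along the fibres of such differences is an idea from Peluse \cite{Peluse}. A Jacobian of the same shape, also tested through top-degree forms, appears in \cite[Section~6.2]{LSTW}, where it verifies a hypothesis of the sheaf-theoretic argument. In a related direction, Lewko \cite{Lewko} treated $x,\,x+y,\,x+y^2$ with one-variable Weil bounds alone, by evaluating Gauss sums.

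\smallskip
{\bf Normalized rows and columns.}\ \
The error term involves the row and column energies of $A$. These occur in \cite{HLY}, and in \cite{LSTW} they are balanced against two lower bounds for the main term. We instead divide $\mathbf 1_A$ by its row or column density before counting. Such weights are familiar from lower bounds for the main term (see \cite[Lemma~4.1]{LSTW} and \cite[Section~1.1]{HS}). Placed in the count itself, they make the main term identically $1$, and Chebyshev's inequality gives the exponent $1/12$.

\smallskip
Section~\ref{sec:reduction} states the kernel estimate and deduces a variance bound from it. Section~\ref{sec:threshold} turns that bound into a count of corners, and Section~\ref{sec:kernel} proves the kernel estimate. The classical results that we quote are stated in Section~\ref{sec:appendix}.

\section{The reduction to a kernel estimate}\label{sec:reduction}

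Implied constants depend only on $d$. Since $\delta\leq1$, Theorem~\ref{thm:main} is vacuous for $p<C^{12}$. We may therefore assume that $p$ is large in terms of $d$, and in particular that $p>d$.

Put $\psi(t)=e^{2\pi it/p}$ and $\widehat f(\xi)=\E_{x\in\Fp^2}f(x)\psi(-x\cdot\xi)$, where $\E$ denotes an average. Every nontrivial linear combination of $\phi_1,\phi_2$ is nonconstant and has degree less than $p$. Hence $\phi_1',\phi_2'$ are linearly independent, and Weil's bound \eqref{eq:weil} gives
\begin{equation}\label{eq:K}
  K(\alpha,\beta):=\E_{y\in\Fp}\psi\bigl(\alpha\phi_1(y)+\beta\phi_2(y)\bigr)=O(p^{-1/2})
  \qquad\bigl((\alpha,\beta)\neq(0,0)\bigr).
\end{equation}

For $w=(y_1,y_2)$, define
$$
  U(w)=\phi_1(y_2)-\phi_1(y_1),\qquad V(w)=\phi_2(y_2)-\phi_2(y_1).
$$
The Jacobian determinant of $(U,V)$ is $\Delta(w)=\phi_1'(y_2)\phi_2'(y_1)-\phi_1'(y_1)\phi_2'(y_2)$. This polynomial is nonzero because $\phi_2'/\phi_1'$ is nonconstant. Let
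$$
  \Omega=\{w\in\Fp^2:\Delta(w)\neq0\}.
$$
A nonzero polynomial of degree $k$ has at most $kp$ zeros in $\Fp^2$, so $|\Fp^2\setminus\Omega|\leq2dp$.

\begin{kernelestimate}\label{est:kernel}
If $R$ is a nonzero $\Fp$-linear combination of $\phi_1$ and $\phi_2$, then for all $a,b:\Fp\to\mathbb C$,
$$
  \Bigl|\sum_{w=(y_1,y_2)\in\Omega}a(U(w))\,b(V(w))\,\psi(R(y_1))\Bigr|
  \lesssim p^{3/4}\|a\|_{\ell^2}\|b\|_{\ell^2}.
$$
\end{kernelestimate}

We prove this in Section~\ref{sec:kernel}. The next lemma is a physical-space version of the computation in \cite[Section~4]{HLY}.

\begin{lemma}\label{lem:variance}
Suppose that Kernel Estimate~\ref{est:kernel} holds. Let $L\geq1$, and let $f,g:\Fp^2\to[0,L]$ satisfy $\E_{x_1}f(x_1,x_2)=1$ for all $x_2$ and $\E_{x_2}g(x_1,x_2)=1$ for all $x_1$. Then the function
$$
  T(x)=\E_y\,f(x_1+\phi_1(y),x_2)\,g(x_1,x_2+\phi_2(y))
$$
satisfies
$$
  \E_x(T(x)-1)^2\lesssim p^{-1/4}L^2+p^{-1}L^4.
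$$
\end{lemma}

\begin{proof}
For real functions $F,G$ on $\Fp^2$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
  \E_xF(x_1+\phi_1(y),x_2)\,G(x_1,x_2+\phi_2(y))
  =\sum_{H\in\Fp^2}\widehat F(H)\overline{\widehat G(H)}\,\psi(R_H(y)),
\end{equation}
where $R_H=H_1\phi_1-H_2\phi_2$. We have $\widehat f(0)=\widehat g(0)=1$ and $\E f^2,\E g^2\leq L$. Averaging \eqref{eq:parseval} over $y$ and using \eqref{eq:K} and Cauchy--Schwarz, we get
\begin{equation}\label{eq:first}
  \E_xT(x)=1+O(p^{-1/2}L).
\end{equation}

For the second moment, put $F_u(x)=f(x)f(x_1+u,x_2)$ and $G_v(x)=g(x)g(x_1,x_2+v)$. Expanding the square gives $\E_xT(x)^2=\E_{w\in\Fp^2}\Phi(w)$, where
\begin{align*}
  \Phi(w)&=\E_xF_{U(w)}(x_1+\phi_1(y_1),x_2)\,G_{V(w)}(x_1,x_2+\phi_2(y_1))\\
  &=\sum_H\widehat{F_{U(w)}}(H)\,\overline{\widehat{G_{V(w)}}(H)}\,\psi(R_H(y_1)).
\end{align*}
Let $\Phi_0(w)$ be the term $H=0$ of this sum. Since
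$$
  \widehat{F_u}(0)=\sum_\xi|\widehat f(\xi)|^2\psi(\xi_1u),\qquad
  \widehat{G_v}(0)=\sum_\eta|\widehat g(\eta)|^2\psi(\eta_2v),
$$
we have
\begin{equation}\label{eq:zero}
  \E_w\Phi_0(w)=\sum_{\xi,\eta}|\widehat f(\xi)|^2|\widehat g(\eta)|^2|K(\xi_1,\eta_2)|^2
  =1+O(p^{-1}L^2).
\end{equation}
Indeed, the hypotheses on row and column means give $\widehat f(0,\xi_2)=\mathbf 1_{\xi_2=0}$ and $\widehat g(\eta_1,0)=\mathbf 1_{\eta_1=0}$. So the terms with $\xi_1=\eta_2=0$ add up to $1$, and \eqref{eq:K} applies to the others.

Both $\Phi$ and $\Phi_0$ take values in $[0,L^4]$, so the points $w\notin\Omega$ contribute $O(p^{-1}L^4)$ to $\E_w(\Phi-\Phi_0)$. On $\Omega$, apply Kernel Estimate~\ref{est:kernel} for each $H\neq0$, and then Cauchy--Schwarz in $H$:
$$
  p^{-2}\Bigl|\sum_{w\in\Omega}(\Phi-\Phi_0)(w)\Bigr|
  \lesssim p^{-5/4}\Bigl(\sum_{H,u}|\widehat{F_u}(H)|^2\Bigr)^{1/2}
  \Bigl(\sum_{H,v}|\widehat{G_v}(H)|^2\Bigr)^{1/2}.
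$$
By Parseval's identity,
$$
  \sum_{H,u}|\widehat{F_u}(H)|^2=\sum_u\E_xF_u(x)^2
  =p\,\E_{x_2}\bigl(\E_{x_1}f(x_1,x_2)^2\bigr)^2\leq pL^2,
$$
and the same bound holds for $G_v$. With \eqref{eq:zero}, this shows that
$$
  \E_xT(x)^2=1+O(p^{-1/4}L^2+p^{-1}L^4).
$$
The lemma follows from this and \eqref{eq:first}.
\end{proof}

\section{The weighted count and the \texorpdfstring{$p^{-1/12}$}{p\^{}(-1/12)} threshold}\label{sec:threshold}

\begin{proposition}\label{prop:threshold}
Kernel Estimate~\ref{est:kernel} implies Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $r(x_2)=\E_{x_1}\mathbf 1_A(x_1,x_2)$ and $c(x_1)=\E_{x_2}\mathbf 1_A(x_1,x_2)$ be the row and column densities. Call a row or column \emph{rich} if its density is at least $\delta/3$, and let $A'$ be the set of points of $A$ whose row and column are both rich. The rows that are not rich contain at most $\delta p^2/3$ points of $A$ in total, and so do the columns that are not rich. Hence $|A'|\geq\delta p^2/3$.

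Define
$$
  f(x)=\begin{cases}\mathbf 1_A(x)/r(x_2),&r(x_2)\geq\delta/3,\\ 1,&\text{otherwise},\end{cases}
  \qquad
  g(x)=\begin{cases}\mathbf 1_A(x)/c(x_1),&c(x_1)\geq\delta/3,\\ 1,&\text{otherwise}.\end{cases}
$$
Lemma~\ref{lem:variance} applies with $L=3/\delta$. For $C\geq3$ we have $L\leq p^{1/12}$, so the first term of its bound dominates. By Chebyshev's inequality, the set $\{x:T(x)<1/2\}$ has density
$$
  O(p^{-1/4}\delta^{-2})=O(C^{-3}\delta),
$$
which is at most $\delta/6$ when $C$ is large. Thus $T(x)\geq1/2$ for at least $\delta p^2/6$ points $x\in A'$.

Fix such a point $x$. Each term of the average defining $T(x)$ is at most $L^2$, so the term is nonzero for at least $p/(2L^2)=\delta^2p/18$ values of $y$. On the row of $x$ the function $f$ vanishes outside $A$, and on the column of $x$ so does $g$. Therefore \eqref{eq:corner} lies in $A$ for each of these $y$. At most $2d$ of them are zeros of $\phi_1\phi_2$, and $2d\leq\delta^2p/36$ once $C^2\geq72d$. This leaves at least
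$(\delta p^2/6)(\delta^2p/36)=\delta^3p^3/216$ pairs $(x,y)$.
\end{proof}

\section{The proof of the kernel estimate}\label{sec:kernel}

Write $R=\alpha\phi_1+\beta\phi_2$. Exchanging $\phi_1$ and $\phi_2$ exchanges $U$ and $V$ and preserves $\Omega$, so we may assume that $\beta\neq0$. Then $\phi_1'$ and $R'$ are linearly independent.

\subsection{The correlation sums and their Jacobian}

The bilinear form to be estimated has the matrix
$$
  N(u,v)=\sum_{\substack{w\in\Omega\\U(w)=u,\ V(w)=v}}\psi(R(y_1)).
$$
Put $S(u,u')=\sum_vN(u,v)\overline{N(u',v)}$. Two applications of Cauchy--Schwarz give
$$
  \Bigl|\sum_{u,v}a(u)b(v)N(u,v)\Bigr|^2
  \leq\|b\|_{\ell^2}^2\sum_{u,u'}a(u)\overline{a(u')}S(u,u')
  \leq\|a\|_{\ell^2}^2\|b\|_{\ell^2}^2\Bigl(\sum_{u,u'}|S(u,u')|^2\Bigr)^{1/2}.
$$
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
  \sum_{u,u'\in\Fp}|S(u,u')|^2\lesssim p^3.
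\end{equation}

Write $w=(y_1,y_2)$ and $w'=(y_3,y_4)$. Then
$$
  S(u,u')=\sum_{(w,w')\in X(u,u')}\psi\bigl(R(y_1)-R(y_3)\bigr),
$$
where
$$
  X(u,u')=\{(w,w')\in\Omega^2:\ U(w)=u,\ U(w')=u',\ V(w)=V(w')\}.
$$
Since $\Delta\neq0$ on $\Omega$, B\'ezout's inequality shows that the map $(U,V)$ is at most $d^2$-to-one there. Summing over the common value of $V(w)$ and $V(w')$, we obtain
\begin{equation}\label{eq:trivial}
  |X(u,u')|\leq d^4p.
\end{equation}

The three equations of $X(u,u')$ and the phase are the four polynomials
\begin{equation}\label{eq:four}
  U(w)-u,\qquad U(w')-u',\qquad V(w)-V(w'),\qquad R(y_1)-R(y_3).
\end{equation}
They are related by the identity
$$
  \alpha\bigl(U(w)-U(w')\bigr)+\beta\bigl(V(w)-V(w')\bigr)+R(y_1)-R(y_3)=R(y_2)-R(y_4).
$$
Using it as a row operation on the third row, we find that the Jacobian determinant of \eqref{eq:four} is $J/\beta$, where
$$
  J=\det\begin{pmatrix}
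  -\phi_1'(y_1)&\phi_1'(y_2)&0&0\\
  0&0&-\phi_1'(y_3)&\phi_1'(y_4)\\
  0&R'(y_2)&0&-R'(y_4)\\
  R'(y_1)&0&-R'(y_3)&0
  \end{pmatrix}.
$$
With $B(y_1,y_2)=\phi_1'(y_1)R'(y_2)$, this reads
\begin{equation}\label{eq:J}
  J=B(y_1,y_2)B(y_4,y_3)-B(y_2,y_1)B(y_3,y_4).
\end{equation}

\subsection{The zeros of the Jacobian}

\begin{lemma}\label{lem:zeros}
The set $Z=\{(w,w')\in\Fp^4:\ V(w)=V(w'),\ J(w,w')=0\}$ has $O(p^2)$ elements.
\end{lemma}

\begin{proof}
Let $k=\deg\phi_2$, $s=\deg\phi_1'$ and $t=\deg R'$. Fix $w'$, and put $\lambda=B(y_4,y_3)$ and $\mu=B(y_3,y_4)$. By \eqref{eq:J}, we must count the common zeros $(y_1,y_2)$ of
\begin{equation}\label{eq:two}
  \phi_2(y_2)-\phi_2(y_1)-V(w')
  \qquad\text{and}\qquad
  \lambda B(y_1,y_2)-\mu B(y_2,y_1).
\end{equation}

Suppose that $\lambda^k\neq\mu^k$. The two polynomials have degrees at most $k$ and $s+t$. Up to nonzero constants, their homogeneous parts of those degrees are
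$$
  y_2^k-y_1^k\qquad\text{and}\qquad\lambda y_1^sy_2^t-\mu y_1^ty_2^s.
$$
The zeros of the first form in $\mathbb P^1(\Fbar)$ are the points $(1:\zeta)$ with $\zeta^k=1$. At such a point the second form equals $\lambda\zeta^t-\mu\zeta^s$, which is nonzero because the two terms have different $k$th powers. So the two forms are nonzero and coprime, and hence the polynomials \eqref{eq:two} are coprime. By B\'ezout's inequality they have at most $2d^2$ common zeros. These $w'$ contribute at most $2d^2p^2$ points to $Z$.

The remaining $w'$ are zeros of $B(y_4,y_3)^k-B(y_3,y_4)^k$. This polynomial is nonzero, since otherwise $(R'/\phi_1')^k$, and hence $R'/\phi_1'$, would be constant. So there are at most $2d^2p$ such $w'$. For each of them the first polynomial in \eqref{eq:two} has at most $dp$ zeros, which gives at most $2d^3p^2$ further points.
\end{proof}

\subsection{The mean square of the correlation sums}

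\begin{proof}[Proof of Kernel Estimate~\ref{est:kernel}]
Apply Lemma~\ref{lem:curve} to the four polynomials \eqref{eq:four}, with $M=J\cdot\Delta(w)\Delta(w')$ and $D=8d$. It shows that the points of $X(u,u')$ with $J\neq0$ contribute $O(p^{1/2})$ to $S(u,u')$. Estimating the other points trivially, we get
$$
  |S(u,u')|\lesssim p^{1/2}+\nu(u,u'),\qquad\text{where }\nu(u,u')=|X(u,u')\cap Z|.
$$
By \eqref{eq:trivial}, $\nu(u,u')\lesssim p$. The sets $X(u,u')$ are pairwise disjoint, so Lemma~\ref{lem:zeros} gives $\sum_{u,u'}\nu(u,u')\lesssim p^2$. Therefore
$$
  \sum_{u,u'}|S(u,u')|^2\lesssim p^3+p\sum_{u,u'}\nu(u,u')\lesssim p^3,
$$
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Kernel Estimate~\ref{est:kernel} with Proposition~\ref{prop:threshold}.
\end{proof}

\begin{remark}
Take $R=R_H$, and suppose that $w$ runs over all of $\Fp^2$ in the definition of $N$. Then
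$$
  p^{-2}\sum_{u,v}N(u,v)\psi(nu+mv)=K(n,m)\overline{K(n-H_1,m+H_2)},
$$
which, apart from a truncation, is the matrix studied in \cite{HLY,LSTW}. The resonant shifts of \cite{LSTW} are those with $\deg R_H<\deg\phi_1=\deg\phi_2$. They need no separate treatment here, because Lemma~\ref{lem:zeros} holds whatever the values of $k$, $s$ and $t$.
\end{remark}

\section{Appendix: B\'ezout's inequality and sums on curves}\label{sec:appendix}

Components of algebraic sets are taken over $\Fbar$, and the degree of an algebraic set is the sum of the degrees of its irreducible components.

\subsection{B\'ezout's inequality}

The common zero set in $\A^n$ of nonzero polynomials of degrees $d_1,\dots,d_m$ has degree at most $d_1\cdots d_m$ \cite[Example~12.3.1]{Fulton}. In particular, it has at most $d_1\cdots d_m$ isolated points. Every common zero of two coprime polynomials in two variables is isolated. When $m=n$, so is every common zero at which the Jacobian determinant is nonzero.

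\subsection{The bounds of Weil and Bombieri}

Weil's bound \cite{Weil} states that if $P\in\Fp[y]$ and $1\leq\deg P<p$, then
\begin{equation}\label{eq:weil}
  \Bigl|\sum_{y\in\Fp}\psi(P(y))\Bigr|\leq(\deg P-1)p^{1/2}.
\end{equation}
We also need its extension to curves, which may be reducible.

\begin{theorem}[Bombieri {\cite[Theorem~6]{Bombieri}}]\label{thm:bombieri}
Let $X\subset\A^n$ be a closed algebraic set defined over $\Fp$, of pure dimension one and degree at most $D_1$. Let $\Theta$ be a polynomial over $\Fp$ of degree at most $D_2$. Suppose that there is no irreducible component $Y$ of $X$ on which $\Theta=h^p-h$ for some $h\in\Fbar(Y)$. Then
$$
  \sum_{x\in X(\Fp)}\psi(\Theta(x))=O_{n,D_1,D_2}(p^{1/2}).
$$
\end{theorem}

Bombieri states this for projective curves. Passing to the projective closure of $X$ adds at most $D_1$ points. The form used in Section~\ref{sec:kernel} is the following consequence.

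\begin{lemma}\label{lem:curve}
Let $\Gamma_1,\Gamma_2,\Gamma_3,\Theta,M\in\Fp[y_1,\dots,y_4]$ have degree at most $D$, and let $p>D^4(D+1)$. If the Jacobian determinant of $(\Gamma_1,\Gamma_2,\Gamma_3,\Theta)$ divides $M$, then
$$
  \sum_{\substack{y\in\Fp^4,\ M(y)\neq0\\\Gamma_1(y)=\Gamma_2(y)=\Gamma_3(y)=0}}\psi(\Theta(y))=O_D(p^{1/2}).
$$
\end{lemma}

\begin{proof}
The sum runs over the $\Fp$-points of
$$
  X=\{(y,z)\in\A^5:\ \Gamma_1(y)=\Gamma_2(y)=\Gamma_3(y)=0,\ zM(y)=1\},
$$
which we may assume to be nonempty. This set has degree at most $D^3(D+1)$. It is cut out by four equations, so each component $Y$ has dimension at least one.

The Jacobian determinant of $(\Gamma_1,\Gamma_2,\Gamma_3,\Theta,zM-1)$ is $M$ times that of $(\Gamma_1,\Gamma_2,\Gamma_3,\Theta)$, so it vanishes nowhere on $X$. Hence every level set of $\Theta$ on $X$ is finite. It follows that each $Y$ is a curve on which $\Theta$ is nonconstant.

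On the smooth projective model of $Y$, the function $\Theta$ has degree at most $D\deg Y<p$, so it has a pole of order between $1$ and $p-1$. Every pole of a function $h^p-h$ has order divisible by $p$. Thus Theorem~\ref{thm:bombieri} applies.
\end{proof}

\end{document}
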